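\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\val}{val}
\newcommand{\LC}{\textsc{Longest Cycle}}
\newcommand{\LCC}{\textsc{Longest Cycle Above Core Bound}}

\title{Long Cycles Above the Core Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $2$-connected graph $G$ has a cycle with at least $\lambda(H)=\min\{2\delta(H),|V(H)|\}$ vertices for every subgraph $H$. The \emph{core bound} $\cb(G)$ is the maximum of $\lambda(H)$ over the subgraphs that no two vertices of $G$ separate. Up to an additive constant, it is at least the degeneracy and the maximum average degree, and it can be twice as large as both. We prove that deciding whether $G$ has a cycle with at least $\cb(G)+k$ vertices reduces in polynomial time to the ordinary \LC{} problem with parameter $\Oh(k)$. This gives a deterministic $2^{\Oh(k)}n^{\Oh(1)}$-time algorithm, and every faster algorithm for \LC{} carries over. In particular, the recently announced $2^{o(k)}n^{\Oh(1)}$-time algorithm for \LC{} yields subexponential algorithms above the core bound, the degeneracy and the maximum average degree. We obtain the same reduction for Dirac's bound.

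On $3$-connected graphs the result covers all subgraphs $H$. On $2$-connected graphs some restriction is necessary. Exceeding $\lambda(H)$ by $k$ is fixed-parameter tractable whenever at most $(1-\varepsilon)\delta(H)$ vertices lie outside $H$, and it is NP-complete for $k=1$ when $\delta(H)$ vertices do.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our starting point is Dirac's lower bound on the length $c(G)$ of a longest cycle in terms of the minimum degree $\delta(G)$.

\begin{theorem}[Dirac~\cite{Dirac}]\label{thm:dirac}
Every $2$-connected graph $G$ satisfies $c(G)\geq\min\{2\delta(G),|V(G)|\}$.
\end{theorem}

Fomin, Golovach, Lokshtanov, Panolan, Saurabh and Zehavi~\cite{Degen} applied this bound to a subgraph of largest minimum degree. They showed that for a $2$-connected $n$-vertex graph of degeneracy $\dg(G)$, one can decide whether $c(G)\geq\dg(G)+k$ in time $2^{\Oh(k)}n^{\Oh(1)}$. Fomin, Golovach, Sagunov and Simonov later obtained the same running time above the maximum average degree $\mad(G)\geq\dg(G)$~\cite{Mad} and above Dirac's bound itself~\cite{DiracAlg}. We improve both the guarantee and the dependence on $k$.

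For a graph $H$, put
\[\lambda(H)=\min\{2\delta(H),|V(H)|\}.\]
A contraction argument from~\cite{Degen} shows that $c(G)\geq\lambda(H)$ for every subgraph $H$ of a $2$-connected graph $G$. We call $H$ \emph{inseparable} in $G$ if, for every $Y\subseteq V(G)$ with $|Y|\leq2$, the set $V(H)\setminus Y$ lies in one component of $G-Y$. Every $3$-connected subgraph is inseparable, and so is every subgraph of a $3$-connected graph. The \emph{core bound} of $G$ is
\[\cb(G)=\max\{\lambda(H)\mid H\text{ is an inseparable subgraph of }G\}.\]
It is computable in polynomial time, and $\cb(G)>\mad(G)-2$ whenever $\mad(G)\geq6$ (Lemma~\ref{lem:cb}). It can be much larger than all three earlier guarantees. For example, attach one or more new vertices of degree three to $K_{d,d}$, where $d\geq6$. Then $2\delta(G)=6$ and $\dg(G)=\mad(G)=d$, while $\cb(G)=2d$.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
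\LCC\\[3pt]
\begin{tabular}{@{}ll}
\emph{Input:} & A graph $G$ and a positive integer $k$.\\
\emph{Task:} & Decide whether $c(G)\geq\cb(G)+k$.
\end{tabular}
\end{minipage}}
\end{center}

A \emph{query of size $\ell$} asks whether some given graph has a cycle with at least $\ell$ vertices, so it is an instance of \LC{} with parameter $\ell$. A task is \emph{solvable with queries of size $\ell$} if a deterministic polynomial-time algorithm solves it with an oracle for queries of size at most $\ell$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
On $2$-connected graphs, \LCC{} is solvable with queries of size $\Oh(k)$. In particular, it is solvable deterministically in time $2^{\Oh(k)}n^{\Oh(1)}$.
\end{theorem}

Conversely, \LC{} reduces to \LCC{} on the blocks of the input without increasing the parameter. The two problems therefore have the same complexity, up to a constant factor in $k$ and a polynomial factor in the running time.

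Theorem~\ref{thm:main} follows from the first part of the next theorem. The other two parts apply to subgraphs that need not be inseparable.

\begin{theorem}\label{thm:general}
Given a $2$-connected graph $G$, a subgraph $H$ and a positive integer $k$, one can decide whether $c(G)\geq\lambda(H)+k$
\begin{itemize}
\item[(i)] with queries of size $\Oh(k)$, if $H$ is inseparable;
\item[(ii)] with queries of size $\Oh(k+b)$, given an integer $b\geq0$ such that no path of $G-V(H)$ has more than $b$ vertices;
\item[(iii)] in time $2^{\Oh(k/\varepsilon)}n^{\Oh(1)}$, if $|V(G)\setminus V(H)|\leq(1-\varepsilon)\delta(H)$, where $0<\varepsilon<1$.
\end{itemize}
\end{theorem}

The main theorem of~\cite{DiracAlg} decides this question in time $2^{\Oh(k+|B|)}n^{\Oh(1)}$, where $B=V(G)\setminus V(H)$. Part~(ii) contains that theorem, and part~(iii) removes the dependence on $|B|$ up to $(1-\varepsilon)\delta(H)$. Thus Theorem~\ref{thm:general} implies the main theorems of~\cite{Degen,DiracAlg,Mad}.

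Ajaykrishnan E~S, Lokshtanov, Saurabh and Xue~\cite[Theorem~1.2]{Subexp} recently gave a randomized algorithm for \LC{} with running time $2^{\Oh(k\log\log k/(\log k)^{1/4})}n^{\Oh(1)}$. It rests on a tensor contraction bound~\cite[Lemma~3.4]{Subexp} taken from the preprint~\cite{ETH}. The next corollary is our only result that depends on this bound.

\begin{corollary}\label{cor:subexp}
Let $g$ be any of $\cb(G)$, $\mad(G)$, $\dg(G)$ and $\min\{2\delta(G),n\}$. On $2$-connected graphs, one can decide whether $c(G)\geq g+k$ with queries of size $\Oh(k)$. Assuming the contraction bound used in~\cite{Subexp}, this takes randomized time $2^{\Oh(k\log\log k/(\log k)^{1/4})}n^{\Oh(1)}$.
\end{corollary}

For paths, the connectivity requirements drop by one.

\begin{corollary}\label{cor:path}
Let $G$ be a connected graph and let $H$ be a given subgraph of a block of $G$. With queries of size $\Oh(k)$, one can decide whether $G$ has a path with at least $\min\{2\delta(H)+1,|V(H)|\}+k$ vertices, and whether it has a path with at least $\dg(G)+k$ vertices.
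\end{corollary}

The hypotheses on $H$ cannot be dropped. If $\lambda(H)$ is maximized over all subgraphs of a $2$-connected graph, then the problem is NP-complete already for $k=1$, and the same holds for $\varepsilon=0$ in Theorem~\ref{thm:general}(iii). See Proposition~\ref{prop:hard}.

\medskip\noindent\textbf{Related work.}
The closest papers are~\cite{Degen,DiracAlg,Mad}, and we build on ideas from each. Rerouting a cycle through a dense core, so that only the segments outside the core matter, was introduced in~\cite{Degen}. In~\cite{DiracAlg}, the graphs whose circumference is close to $2\delta$ are divided into almost Hamiltonian graphs, graphs with a small vertex cover, and graphs that decompose along small separators. Our structural analysis has the same outline, but we derive it from a theorem of Fan~\cite{Fan}. Rerouting through a dense bipartite subgraph appears in~\cite{Mad}, where one side is much larger than the other. Hamiltonicity just below Dirac's degree threshold was studied by Jansen, Kozma and Nederlof~\cite{JKN}.

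The algorithms of~\cite{Degen,DiracAlg,Mad} find their segments by problem-specific color coding. A faster algorithm for \LC{} therefore does not speed them up.

\subsection{Our approach}
Let $d=\delta(H)$. We may assume that $d$ is much larger than $k$. Unless a long cycle exists for structural reasons, we find dense vertex sets, called \emph{hubs}, that supply all but $\Oh(k)$ of the required vertices. They are of two kinds.

A \emph{flexible} hub can be traversed like a clique. We replace its edges by $\Oh(k)$ new vertices, and subdivide edges so that the old vertices of the hub no longer contribute to the length of a cycle. The oracle may then find a cycle that ignores a hub. Such a cycle has many vertices outside the hubs, and we prove that it also certifies a positive answer. This is where the hypotheses of Theorem~\ref{thm:general} are used.

A \emph{bipartite} hub is an almost complete balanced bipartite graph. Here the segments must also keep the two sides in balance, which the subdivision does not express. We use a flow argument, similar to crown reductions and the expansion lemma~\cite[Chapter~2]{Book}, to find $\Oh(k)$ hub vertices at which all segments may be assumed to end. The hub can then be shrunk to size $\Oh(k)$.

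\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:hubs} solves the problem when hubs are given, and Section~\ref{sec:find} finds them. Section~\ref{sec:final} contains the final proofs, Section~\ref{sec:hard} the hardness result, and Section~\ref{sec:concl} two open questions.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite, simple and undirected. The \emph{length} of a path is its number of edges, and $|C|$ is the number of vertices of a cycle $C$. An \emph{arc} of a cycle is a subpath of it. A \emph{linear forest} is a disjoint union of paths. We write $N_H(A)$ for the set of vertices outside $A$ with an $H$-neighbor in $A$. An \emph{$A$--$B$ path} meets $A$ only in its first vertex and $B$ only in its last vertex; it may be a single vertex. A \emph{$j$-fan} from $v$ to $C$ consists of $j$ paths from $v$ to $C$ that pairwise share only $v$.

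We use Menger's theorem, including its augmenting form~\cite[Section~3.3]{Diestel}: if there are two disjoint $A$--$B$ paths and some $A$--$B$ path ends in $v$, then there are two disjoint $A$--$B$ paths one of which ends in $v$. Any two edges of a $2$-connected graph lie on a common cycle. We also need the following results.

\begin{proposition}[Fan~\cite{Fan}]\label{prop:fan}
Let $C$ be a longest cycle of a graph $R$, let $D$ be a component of $R-V(C)$, and let $j\in\{2,3,4\}$. If $D$ has at least $j-1$ vertices, and each of them has degree at least $d$ in $R$ and a $j$-fan to $C$, then $|C|\geq j(d+2-j)$.
\end{proposition}

\begin{proposition}[P\'osa~\cite{Posa}]\label{prop:posa}
If $R$ has $n\geq3$ vertices and $\delta(R)\geq(n+q)/2$, then every linear forest in $R$ with at most $q$ edges lies on a Hamiltonian cycle.
\end{proposition}

\begin{proposition}[Moon and Moser~\cite{MM}]\label{prop:mm}
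A bipartite graph with both sides of size $m\geq2$ and minimum degree greater than $m/2$ is Hamiltonian.
\end{proposition}

\begin{proposition}[Tutte~\cite{Tutte}]\label{prop:tutte}
If $e$ is an edge of a $2$-connected graph with at least four vertices, then deleting $e$ or contracting $e$ leaves a $2$-connected graph.
\end{proposition}

\begin{proposition}\label{prop:alg}
In deterministic time $2^{\Oh(\ell)}n^{\Oh(1)}$, one can decide whether a graph has a cycle with at least $\ell$ vertices~\cite{FLPSZ}, and whether it has such a cycle through two given vertices~\cite[Theorem~4]{DiracAlg}.
\end{proposition}

The following lemma is standard.

\begin{lemma}\label{lem:st}
\emph{(a)} If $C$ is a cycle of a $2$-connected graph, then any two distinct vertices $s,t$ are joined by a path of length at least $|C|/2$.
\emph{(b)} Whether a graph has an $(s,t)$-path of length at least $\ell$ can be decided with a query of size $2\ell$.
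\end{lemma}
\begin{proof}
For (a), take two disjoint $\{s,t\}$--$C$ paths and the longer arc between their ends. For (b), we may assume that $\ell\geq2$. Add the edge $st$ and keep only the block containing it. This block contains all $(s,t)$-paths, so the answer is no if it is a single edge. Otherwise add a new $(s,t)$-path of length $\ell$. By (a), the resulting graph has a cycle with at least $2\ell$ vertices exactly when the required path exists.
\end{proof}

\section{Hubs and rerouting}\label{sec:hubs}

\subsection{Flexible hubs}
In this subsection $G$ is $2$-connected.

\begin{definition}[Flexible set, hub family]
A set $A\subseteq V(G)$ is \emph{$q$-flexible} if, for every linear forest $L$ with $V(L)\subseteq A$ and at most $q$ edges, the graph $G[A]\cup L$ has a Hamiltonian cycle containing $L$. The edges of $L$ need not belong to $G$. A \emph{hub family} is a nonempty family $\cA$ of disjoint vertex sets of size at least three, called \emph{hubs}, such that no edge joins two different hubs.
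\end{definition}

Fix a hub family $\cA$. A vertex is \emph{outer} if it lies in no hub. Let $\hG$ be obtained from $G$ by turning every hub into a clique. A cycle of $\hG$ \emph{uses} a hub if it has an edge inside that hub. Since hubs are pairwise nonadjacent,
\begin{equation}\label{eq:touch}
\text{on a cycle, every vertex of an unused hub is followed by an outer vertex.}
\end{equation}
For a hub $A$ and a cycle $C$, two disjoint $A$--$C$ paths together with the edge between their first vertices form an \emph{$A$-detour} of $C$. A detour always exists, because $\hG$ is $2$-connected. Substituting it for an arc of $C$ with the same ends produces a cycle that uses $A$.

\begin{lemma}\label{lem:reroute}
Let $\mu\geq2$ and let all hubs be $2\mu$-flexible. Suppose that at most $\mu$ elements of a cycle of $\hG$ are marked, each being a vertex or an edge inside a hub. Then
\begin{itemize}
\item[(a)] $\hG$ has a cycle through all marked elements with at most $2\mu$ vertices in each hub;
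\item[(b)] $G$ has a cycle containing all marked vertices and all vertices of every hub with a marked edge.
\end{itemize}
\end{lemma}
\begin{proof}
Let $C$ be a shortest cycle of $\hG$ through the marked elements. Suppose that it has more than $2\mu$ vertices in a hub $A$. These vertices cut $C$ into arcs. Let a marked vertex of $A$ protect itself, and let every other marked element protect the two ends of its arc. Some vertex $v\in A\cap V(C)$ is unprotected. Replacing the two arcs at $v$ by one edge gives a shorter cycle through the marked elements. This contradiction proves (a).

Now let $A$ be a hub used by $C$. Represent each arc between consecutive vertices of $A$ that leaves $A$ by an edge joining its ends. At least one arc does not leave $A$, so these edges form a linear forest $L$ with at most $2\mu$ edges. Take a Hamiltonian cycle of $G[A]\cup L$ containing $L$, and substitute the arcs back. The new cycle covers $A$, has only edges of $G$ inside $A$, and is unchanged elsewhere. Doing this for each used hub proves (b).
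\end{proof}

Let $j=\min\{|\cA|,2\}$, and let $a$ and $a+\Delta$ be the smallest and the largest size of a hub. We want to decide whether $c(G)\geq ja+p$. If $p\leq0$ and the hubs are $4$-flexible, the answer is yes by Lemma~\ref{lem:reroute}, since some cycle of $\hG$ uses $j$ hubs. For $p\geq1$, call a cycle of $\hG$ \emph{good} if it uses at least $j$ hubs and has at least $p$ outer vertices.

\begin{lemma}\label{lem:flex}
Let $1\leq p\leq K$ and $r=2K+\Delta+6\leq a$, and let all hubs be $(2p+6)$-flexible.
\begin{itemize}
\item[(A)] Suppose that $\hG$ has a good cycle if it has a cycle with at least $K$ outer vertices. Then one can decide whether $c(G)\geq ja+p$ with queries of size $\Oh(r)$.
\item[(B)] Suppose that $j=2$ and $K=p$, and that $\hG$ has a good cycle if some cycle of $G$ with at least $2a+p$ vertices uses at most one hub. Then one can decide whether $c(G)\geq2a+p$ in time $2^{\Oh(r)}n^{\Oh(1)}$.
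\end{itemize}
\end{lemma}
\begin{proof}
Put $\tau=ja+p$. By Lemma~\ref{lem:reroute}(b), $c(G)\geq\tau$ whenever $\hG$ has a good cycle or a cycle that uses three hubs.

For $\cB\subseteq\cA$, construct $G_\cB$ from $G$ as follows. Delete the edges inside all hubs of $\cA$. For each $A\in\cB$, add a clique of $|A|-a+r$ new vertices, the \emph{tokens} of $A$, and join them to all of $A$. Give weight $0$ to the vertices of the hubs in $\cB$, and weight $1$ to all other vertices. A cycle of $G_\cB$ is \emph{heavy} if its weight is at least $p+jr$.

Vertices of weight $0$ are pairwise nonadjacent. If we subdivide once every edge whose ends both have weight $1$, the length of each cycle becomes twice its weight. So one query of size $\Oh(r)$ tests for a heavy cycle. For (A), we make this test for $\cB=\cA$ and for every $\cB$ with $|\cB|=j$, and answer yes if some test succeeds.

\smallskip\noindent\emph{Soundness.}
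Let $C'$ be a heavy cycle of $G_\cB$ that contains tokens of exactly $i$ hubs. Let $S$ be the set of its vertices of weight $1$ that are not tokens. If $S$ were empty, $C'$ would lie within one hub and its tokens, and would weigh at most $r+\Delta<p+jr$; note that $\Delta=0$ when $j=1$. Hence $S\neq\emptyset$, and skipping the tokens turns $C'$ into a cycle of $\hG$ that contains $S$ and uses exactly these $i$ hubs.

If $i>j$, then $i\geq3$ and we are done. If $i=j$ and the used hubs have $\sigma$ vertices in total, then
\[|S|\geq p+jr-(\sigma-ja+jr)=\tau-\sigma .\]
Mark $\max\{0,\tau-\sigma\}\leq p$ vertices of $S$ and one edge in each used hub. Lemma~\ref{lem:reroute}(b) gives $c(G)\geq\tau$. If $i<j$, then $|S|\geq r-\Delta\geq2K$. By~\eqref{eq:touch}, at least $K$ vertices of $S$ are outer, so there is a good cycle.

\smallskip\noindent\emph{Completeness.}
A cycle of $\hG$ that uses only hubs of $\cB$ and has at most $r$ edges in each can be \emph{lifted} to $G_\cB$. To do so, replace its edges inside each used hub by paths that together cover all tokens of that hub. If $\hG$ has a good cycle or a cycle using three hubs, then Lemma~\ref{lem:reroute}(a) gives one that lifts to $G_\cA$. The lift weighs at least $p+jr$ or at least $3r$, so it is heavy.

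Suppose that there is no such cycle, and let $C$ be a cycle of $G$ with $|C|\geq\tau$. It has fewer than $K$ outer vertices and uses at most $j$ hubs. If it used fewer than $j$ hubs, then~\eqref{eq:touch} would give $|C|<2K+(j-1)(a+\Delta)\leq ja$. So the family $\cB$ of used hubs has size $j$. Shorten each maximal nontrivial subpath of $C$ inside a hub to one edge. Each such subpath is followed by an outer vertex, so there are fewer than $K$ of them. The resulting cycle lifts to a cycle of $G_\cB$ of weight at least
\[|C|-\sum_{A\in\cB}|A|+\sum_{A\in\cB}(|A|-a+r)\geq p+jr .\]

\smallskip
For (B), use Proposition~\ref{prop:alg} to test only for heavy cycles through tokens of two different hubs. Then the case $i<j$ does not arise in the soundness proof. In the last paragraph of the completeness proof, $C$ uses two hubs by assumption, and it has fewer than $p=K$ outer vertices because it is not good. The rest is unchanged.
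\end{proof}

\begin{lemma}\label{lem:linked}
The assumption of Lemma~\ref{lem:flex}(A) holds with $K=4p$ if $\cA=\{A\}$, or if $\cA=\{A,A'\}$ and $G$ has three disjoint $A$--$A'$ paths.
\end{lemma}
\begin{proof}
Take a cycle with at least $4p$ outer vertices and an $A$-detour, and keep the arc with more outer vertices. We get a cycle $C$ with at least $2p$ outer vertices and an edge $e$ inside $A$. This settles the first case.

In the second case we may assume that $C$ has at least three vertices in $A$, since otherwise we can insert a third one into $e$. Any set of two vertices misses one of them, and also misses one of the three $A$--$A'$ paths. As $A$ is a clique of $\hG$, Menger's theorem gives three disjoint $A'$--$C$ paths. Their ends cut $C$ into three arcs, two of which avoid $e$. Of these two, take one with the smaller number of outer vertices in its interior and replace it by the corresponding $A'$-detour. The resulting cycle is good.
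\end{proof}

\subsection{Bipartite hubs}

\begin{definition}[Bipartite hub]
A \emph{bipartite hub of order $m$} in a graph $G$ is a pair of disjoint vertex sets $T_1,T_2$ of size $m$ such that each vertex of either set has at most $m/8$ non-neighbors in the other.
\end{definition}

Fix such a hub and put $T=T_1\cup T_2$. The edges between $T_1$ and $T_2$ are \emph{cross edges}. A \emph{segment} is a path, other than a cross edge, with two distinct ends in $T$ and no inner vertex in $T$. A \emph{system} is a set of internally disjoint segments whose union is a linear forest. For a set $F$ of segments, let $\iota(F)$ be their total number of inner vertices, and let $f_i$ be the number of segments with both ends in $T_i$. The \emph{value} of $F$ is
\[\val(F)=\iota(F)-|f_1-f_2| .\]
The value of a disjoint union of sets is at least the sum of their values. In the next three lemmas, $p\geq1$ and $m\geq100p$, and $G$ need not be $2$-connected.

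\begin{lemma}\label{lem:biroute}
If $G$ has a system $F$ with at most $2p$ segments and $\val(F)\geq p$, then $c(G)\geq2m+p$.
\end{lemma}
\begin{proof}
Two vertices on the same side have at least $3m/4$ common neighbors on the other side. We can therefore join the components of $F$ into one path by cross edges, using at most two new vertices of $T$ at each junction. After adding at most one more vertex, we have a path $Q$ with ends $x\in T_1$ and $y\in T_2$ and with at most $8p$ vertices in $T$. Let $n_i=|V(Q)\cap T_i|$. Comparing the degree sums of $Q$ on the two sides gives $n_1-n_2=f_1-f_2$.

Choose $m'=m-\max\{n_1,n_2\}\geq0.9m$ vertices outside $Q$ on each side. By Proposition~\ref{prop:mm}, they are spanned by a cycle of cross edges. In a perfect matching of this cycle, at most $m/4$ edges have their $T_2$-end nonadjacent to $x$ or their $T_1$-end nonadjacent to $y$. Delete one of the other matching edges and join its ends to $x$ and $y$. The resulting cycle has $\iota(F)+n_1+n_2+2m'=2m+\val(F)$ vertices.
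\end{proof}

\begin{lemma}\label{lem:trim}
Suppose that no segment has more than $p$ inner vertices.
\begin{itemize}
\item[(a)] Every set of segments of value at least $p$ has a subset of value at least $p$ that consists of at most $2p$ segments, whose numbers of vertices sum to at most $7p$.
\item[(b)] If a cycle $C$ with $|C|\geq2m+p$ has at least two vertices in $T$, then there is a system of value at least $p$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Pair segments with both ends in $T_1$ with segments with both ends in $T_2$ as long as possible. Regard each pair and each unpaired segment as a group. The value of the whole set equals the sum of the values of the groups. A group of value $v$ has $v\leq2p$, and the numbers of vertices of its segments sum to at most $v+4$. A minimal collection of groups whose values sum to at least $p$ has at most $p$ groups, and the sum is less than $3p$. It gives the required subset.

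(b) The cycle consists of cross edges and a set $F$ of segments. For $n_i=|V(C)\cap T_i|$ we have $n_1-n_2=f_1-f_2$, so $|C|=\iota(F)+n_1+n_2\leq2m+\val(F)$. Thus $\val(F)\geq p$. The subset given by (a) is too small to cover $C$, so it is a system.
\end{proof}

The next lemma allows us to shrink the hub.

\begin{lemma}\label{lem:ports}
Suppose that no segment has more than $p$ inner vertices. With queries of size $\Oh(p)$, one can either conclude that there is a system of value at least $p$, or find a set $T'\subseteq T$ of size $\Oh(p)$ with the following property: if there is a system of value at least $p$, then there is one whose segments have all their ends in $T'$.
\end{lemma}
\begin{proof}
\noindent\textbf{Step 1: a small set meeting all segments of a solution.}
Greedily construct a maximal family of pairwise disjoint segments of positive value. Each can be found by trying all choices of its first and last edge. If their values sum to at least $p$, we are done. Otherwise they have fewer than $4p$ vertices in total, because a segment of value $v\geq1$ has at most $v+3\leq4v$ vertices.

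The segments of non-positive value are of four kinds: both ends lie in $T_1$ or both lie in $T_2$, and there is either one inner vertex or none. For each kind separately, greedily choose pairwise disjoint segments until the family is maximal or has $8p$ members. Let $X_0$ be the set of vertices of all five families. Then $|X_0|\leq100p$.

Suppose that there is a system of value at least $p$, and choose one as in Lemma~\ref{lem:trim}(a). If one of its segments avoids $X_0$, then this segment has non-positive value and the family of its kind has $8p$ members. One of these is disjoint from the system and can replace the segment. Repeating this gives a system $F$ of value at least $p$ in which every segment meets $X_0$.

\smallskip\noindent\textbf{Step 2: bounding the legs.}
We maintain a set $X\supseteq X_0$, initially $X=X_0$. The \emph{ports} are the vertices of $T\setminus X$, and the \emph{parts} are the components of $G-(T\cup X)$. The ports \emph{of} a part are those with a neighbor in it. No segment of positive value avoids $X$. Hence the ports of a part all lie on the same side, and no two edges between a part and its ports are disjoint. In particular, a part with at least two ports has a vertex, its \emph{gate}, that is incident with all these edges.

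A \emph{leg} of $x\in X$ is a path from $x$ to a port, other than a cross edge, whose inner vertices (if any) lie in one part. Its \emph{side} is the side of its port. Its \emph{size} is the minimum of $p$ and its number of inner vertices. By Lemma~\ref{lem:st}, queries of size $\Oh(p)$ determine the largest size of a leg with a given first vertex, part and port.

For each $x\in X_0$ in turn, do the following twice. If $x$ has a leg, record one of largest size and add its port to $X$. If this leg passes through a part with a gate, add the gate to $X$ as well. What remains of the part then has no ports. Consequently, two recorded legs can share only their first vertex.

Let $w(x)$ be the size of the second leg recorded for $x$, or $0$ if there is none. If $w(x)\geq2$, then the recorded legs of $x$ yield a segment of value at least $w(x)-1$: take the second leg if $x\in T$, and the union of both legs otherwise. These segments are pairwise disjoint. So we are done unless $\sum_{x\in X_0}w(x)<p+|X_0|$.

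From now on $X$ is fixed, and $|X|\leq5|X_0|$. Put $w(x)=1$ for $x\in X\setminus X_0$. Such a vertex is a former port or gate, so each of its legs lies in a segment avoiding $X_0$ and has size at most one. Thus every leg of every $x\in X$ has size at most $w(x)$, and $\sum_{x\in X}(w(x)+1)=\Oh(p)$.

\smallskip\noindent\textbf{Step 3: choosing the ports.}
Define a digraph whose nodes are the parts, the ports, and two \emph{sources} labeled $(x,i,s)$ for each $x\in X$, $i\in\{1,2\}$ and $0\leq s\leq w(x)$. Its edges are as follows.
\begin{itemize}
\item A source labeled $(x,i,s)$ points to each part through which $x$ has a leg of side $i$ and size at least $s$.
\item A source labeled $(x,i,0)$ also points to each port $t\in T_i$ such that the edge $xt$ is a leg.
\item Each part points to its ports.
\end{itemize}
Compute a largest family $\cQ$ of node-disjoint paths from sources to ports. Let $T'$ consist of $T\cap X$ and the last nodes of these paths. There are $\Oh(p)$ sources, so $|T'|=\Oh(p)$.

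\smallskip\noindent\textbf{Step 4: rerouting $F$.}
By Menger's theorem, some set $W$, consisting of exactly one node from each path of $\cQ$, meets all paths from sources to ports. Call a port \emph{free} if it is not in $W$. Call a part \emph{free} if it is not in $W$ and has a free port. Every source that points to a free part or a free port is in $W$. The path of $\cQ$ starting at such a source, labeled $(x,i,s)$, describes a leg of $x$ of side $i$ and size at least $s$. This leg ends in a free port, and its part, if it has one, is free.

Cut the segments of $F$ at their vertices in $X$. Every segment meets $X$, so each piece is a leg or a \emph{connector}, that is, a piece with both ends in $X$. We modify $F$ in two stages.

In the first stage, delete all pieces through free parts and all one-edge legs to free ports. Assign sources to the deleted pieces as follows.
\begin{itemize}
\item A leg of $x$ of side $i$ and size $s$ receives a source labeled $(x,i,s)$.
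\item Consider a connector from $x$ to $x'$ with $\ell$ inner vertices, where $1\leq\ell\leq p$. Let its part have a port on side $i$, and take a shortest path through the part from this port to the interior of the connector. It shows that $x$ and $x'$ have legs through the part whose sizes $s,s'$ satisfy $s+s'\geq\ell+1$. The connector receives sources labeled $(x,i,s)$ and $(x',i,s')$.
\end{itemize}
Each $x$ is an end of at most two pieces, so the assigned sources can be chosen distinct. They all lie in $W$. Add the legs described by their paths in $\cQ$. These legs use distinct free ports and distinct free parts, and the free parts have just been vacated. Every vertex of $X$ regains its former degree.

In the second stage, consider an old leg that remains and ends in a free port. Its part has a free port but is not free, so it lies in $W$. Redirect the last edge of the leg to the free port at which the path of $\cQ$ through this part ends. If the part has only one port, nothing changes. Otherwise the last edge starts at the gate, and no other leg passes through the part.

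Every port now in use is the end of a path of $\cQ$, and so belongs to $T'$. Since the paths of $\cQ$ are disjoint, each new or altered leg ends in a vertex of degree one. Hence the result is a linear forest without cross edges whose leaves lie in $T$, that is, a system. Replacing or redirecting a leg preserves its side and does not reduce its number of inner vertices. Replacing a connector adds two segment ends on one side, which changes $f_1-f_2$ by one, and increases $\iota$ by at least one. So the value is still at least $p$.
\end{proof}

\begin{lemma}\label{lem:bip}
Given a $2$-connected graph $G$, a bipartite hub of order $m\geq2$ and an integer $p$, one can decide whether $c(G)\geq2m+p$ with queries of size $\Oh(\max\{p,1\})$.
\end{lemma}
\begin{proof}
If $p\leq0$, the answer is yes by Proposition~\ref{prop:mm}. If $m<100p$, we query $G$ itself. Otherwise we use Lemma~\ref{lem:st} to test for a segment with more than $p$ inner vertices. If there is one, the answer is yes by Lemma~\ref{lem:biroute}.

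Suppose that there is none. Then every cycle $C$ of $G$ with $|C|\geq200p$ has at least two vertices in $T$. Indeed, otherwise two disjoint $T$--$C$ paths and the longer arc between their ends would contain a segment of length at least $50p$. By Lemmas~\ref{lem:biroute} and~\ref{lem:trim}, $c(G)\geq2m+p$ if and only if there is a system of value at least $p$.

Apply Lemma~\ref{lem:ports}. We may assume that it returns a set $T'$. Let $m'=\max\{100p,|T'|\}=\Oh(p)$. If $m\leq m'$, we query $G$. Otherwise enlarge $T'$ to have exactly $m'$ vertices on each side. Obtain $G'$ by deleting $T\setminus T'$ and adding all edges between the two sides of $T'$. The segments of $G'$ are exactly the segments of $G$ with both ends in $T'$. A cycle of $G'$ with at most one vertex in $T'$ is a cycle of $G$ with at most one vertex in $T$, so it has fewer than $200p$ vertices. Lemmas~\ref{lem:biroute} and~\ref{lem:trim}, applied to $G'$, show that $c(G')\geq2m'+p$ if and only if $G'$ has a system of value at least $p$. By the choice of $T'$, this holds if and only if $c(G)\geq2m+p$. One query of size $2m'+p$ finishes the algorithm.
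\end{proof}

\section{Finding hubs}\label{sec:find}
In this section $G$ is $2$-connected and $H$ is an induced subgraph of $G$. We first pass to a $2$-connected graph on $V(H)$, as in~\cite{Degen}. A \emph{fragment} of a $2$-connected graph $R$ is the vertex set of a component of $R-Y$, where $|Y|=2$ and $R-Y$ is disconnected.

\begin{lemma}\label{lem:minor}
If $|V(H)|\geq3$, then one can find in polynomial time a $2$-connected minor $H^*$ of $G$ that contains $H$ as a spanning subgraph and has the following property. If $\delta(H)\geq4$ and a set $Y$ of at most two vertices separates two vertices of $H$ in $G$, then every component of $G-Y$ that meets $H$ contains a fragment of $H^*$.
\end{lemma}
\begin{proof}
While there is a vertex $v\notin V(H)$, take an edge $uv$ and either delete it or contract it into $u$, keeping the graph $2$-connected by Proposition~\ref{prop:tutte}. This yields $H^*$. Each vertex of $H^*$ represents a connected vertex set of $G$ containing it, and these sets are disjoint. Let $Y^*$ consist of the at most two vertices whose sets meet $Y$. Every component of $H^*-Y^*$ lies in one component of $G-Y$. A component of $G-Y$ that meets $H$ contains at least $\delta(H)-1\geq3$ vertices of $H$, and therefore contains a component of $H^*-Y^*$. As there are at least two such components of $G-Y$, the property follows.
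\end{proof}

Together with Theorem~\ref{thm:dirac}, this proves the guarantee $c(G)\geq c(H^*)\geq\lambda(H)$.

\begin{lemma}\label{lem:fanpath}
Let $j\in\{2,3,4\}$ and $d\geq j$. Let $x,y$ be distinct vertices of a $j$-connected graph $R$ in which all other vertices have degree at least $d$. Then a longest $(x,y)$-path $P$ is Hamiltonian or has length at least $j(d+2-j)/2$.
\end{lemma}
\begin{proof}
Let $P$ have length $\ell$, and let $D$ be a component of $R-V(P)$. If $D$ has at most $j-2$ vertices, then a vertex of $D$ has at least $d-j+3$ neighbors on $P$. No two of them are consecutive, so $\ell\geq2(d+2-j)$.

Otherwise add a new $(x,y)$-path of length $\ell$. It forms a cycle of length $2\ell$ with $P$, and this cycle is longest by Lemma~\ref{lem:st}(a). The path $P$ has at least $j$ vertices, since otherwise $R-V(P)$ would be connected and adjacent to every vertex of $P$, and $P$ could be lengthened. So each vertex of $D$ has a $j$-fan to $P$, and Proposition~\ref{prop:fan} gives $2\ell\geq j(d+2-j)$.
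\end{proof}

\begin{lemma}\label{lem:findbip}
Let $r\geq1$ and $\delta(H)\geq d\geq50r$. In polynomial time, one can either find a bipartite hub of order $d-10r$, or conclude that $H$ has no independent set $I$ with $|I|\geq d-r$ and $|N_H(I)|\leq d+r$.
\end{lemma}
\begin{proof}
For each $v\in V(H)$, choose a set $S$ of $d$ neighbors of $v$ in $H$. Let $I'$ be the set of vertices outside $S$ with at most $r$ non-neighbors in $S$. If $I$ exists and $v\in I$, then $S\subseteq N_H(I)$ and $I\subseteq I'$. So we may assume that $|I'|\geq d-r$ for some $v$.

Shrink $I'$ to size $d-r$. There are at most $r|I'|$ non-edges between $S$ and $I'$, so at most $10r$ vertices of $S$ have more than $|I'|/10$ non-neighbors in $I'$. Let $T_1$ consist of $d-10r$ other vertices of $S$, and let $T_2$ consist of $d-10r$ vertices of $I'$. Every vertex has at most $d/10\leq(d-10r)/8$ non-neighbors on the other side.
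\end{proof}

For the rest of the section, $\delta(H)\geq d\geq c_0k$, where $k\geq1$ and $c_0$ is a sufficiently large absolute constant. The constants hidden in $\Oh(k)$ do not depend on $c_0$. We distinguish whether or not $H^*$ is $3$-connected.

\begin{lemma}\label{lem:three}
If $H^*$ is $3$-connected, then in polynomial time one can do one of the following:
\begin{itemize}
\item[(a)] conclude that $c(G)\geq2d+k$;
\item[(b)] find a bipartite hub of order $d-\Oh(k)$;
\item[(c)] conclude that $V(H)$ is $(2k+6)$-flexible;
\item[(d)] find a hub family of two subsets of $V(H)$, each of size at most $d+k$ and inducing a subgraph of minimum degree at least $d-\Oh(k)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $q=2k+6$ and $r=18q+2k+2$. By Lemma~\ref{lem:findbip}, we either obtain (b) or may assume that
\begin{equation}\label{eq:noind}
H\text{ has no independent set }I\text{ with }|I|\geq d-r\text{ and }|N_H(I)|\leq d+r.
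\end{equation}
We use a familiar exchange argument. Let a vertex $v$ lie outside an oriented longest cycle, or outside an oriented longest $(x,y)$-path. Then the successors of its neighbors on that cycle or path are nonadjacent to $v$ and to one another, since otherwise $v$ could be inserted.

\smallskip\noindent\textbf{Case 1: $|V(H)|\geq2d+k$.}
We show that (a) holds. Suppose that a longest cycle $C$ of $H^*$ has $|C|<2d+k$. By Proposition~\ref{prop:fan} with $j=3$, the vertices outside any longest cycle of $H^*$ are pairwise nonadjacent. Take $v\in V(H)\setminus V(C)$. Its neighbors cut $C$ into at least $d$ arcs of length at least two, and fewer than $k$ of these arcs are longer than two. Let $I$ be the set of middle vertices of the arcs of length two. Then $|I|\geq d-k$, and $I\cup\{v\}$ is independent in $H^*$. Exchanging any $u\in I$ for $v$ gives another longest cycle, so all neighbors of $u$ lie on $C$. Hence $|N_H(I)|\leq|C|-|I|\leq d+2k$, contradicting~\eqref{eq:noind}.

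\smallskip\noindent\textbf{Case 2: $|V(H)|<2d+k$, and $H-Y$ is disconnected for some $Y$ with $|Y|\leq6q+3$.}
Such a set is found by a minimum cut computation. Each component of $H-Y$ has minimum degree at least $d-|Y|$, and so has more than $d-|Y|$ vertices. Hence each has at most $d+k$ vertices, and any two of them give (d).

\smallskip\noindent\textbf{Case 3: $|V(H)|<2d+k$, and $H$ is $(6q+4)$-connected.}
We show that (c) holds. Let $L$ be a linear forest on vertices of $H$ with at most $q$ edges. We may assume that it has an edge and no isolated vertices. After deleting at most $6q$ vertices, $H$ stays connected and has minimum degree greater than $|V(H)|/3$. Its diameter is then at most five, because a shortest path of length six contains three vertices with disjoint neighborhoods. So we can join the components of $L$ one by one into a path $Q$ of $H\cup L$ with at most $2q+4(q-1)\leq6q$ vertices.

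Let $x,y$ be the ends of $Q$, and obtain $R$ from $H$ by deleting the inner vertices of $Q$. Then $R$ is $4$-connected and $\delta(R)\geq d-6q$. Let $P$ be a longest $(x,y)$-path of $R$. If $P$ is Hamiltonian, then $P\cup Q$ is the required cycle. Otherwise $P$ has at least $2d-12q-3$ vertices by Lemma~\ref{lem:fanpath}, and misses at most $12q+k+2$ vertices of $R$. A missed vertex has at least $d-18q-k-1$ neighbors on $P$. Their successors form an independent set $I$ with $|I|\geq d-18q-k-2$ and $|N_H(I)|\leq|V(H)|-|I|\leq d+r$. This contradicts~\eqref{eq:noind}.
\end{proof}

\begin{lemma}\label{lem:ends}
If $H^*$ is not $3$-connected, then $|V(H)|\geq2d$. Moreover, in polynomial time one can either conclude that $c(G)\geq2d+k$, or find a hub family $\cA$ of at least two subsets of $V(H)$ such that every fragment of $H^*$ contains a hub, and every hub $A$ satisfies
\[|A|\leq d+k,\qquad\delta(H[A])\geq d-6,\qquad|N_H(A)|\leq6 .\]
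\end{lemma}
\begin{proof}
Write $N(\cdot)$ for neighborhoods in $H^*$. Every fragment has at least $d-1$ vertices and exactly two neighbors, so $|V(H)|\geq2d$. There are at least two inclusion-minimal fragments, and all of them can be listed in polynomial time.

Let $A$ be a minimal fragment with $N(A)=\{x,y\}$. The graph $H^*[A\cup\{x,y\}]+xy$ is $3$-connected, because a separator of size at most two would cut off a smaller fragment inside $A$. If $A_1$ is another component of $H^*-\{x,y\}$, then $H^*[A_1\cup\{x,y\}]+xy$ is $2$-connected. Applying Lemma~\ref{lem:fanpath} to both graphs gives
\[c(H^*)\geq\min\{|A|+1,\tfrac32(d-1)\}+d .\]
So we may assume that every minimal fragment has at most $d+k$ vertices.

We claim that distinct minimal fragments $A,A'$ are disjoint. A common vertex would have at least $d-4$ neighbors in $A\cap A'$, so $|A\cup A'|\leq d+2k+3$. Then some vertex lies outside $A\cup A'\cup N(A\cup A')$, and $|N(A\cup A')|\geq2$ by $2$-connectivity. The submodular inequality
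\[|N(A\cap A')|+|N(A\cup A')|\leq|N(A)|+|N(A')|=4\]
shows that $A\cap A'$ contains a fragment, contrary to minimality.

From each minimal fragment $A$, remove the vertices with a neighbor in another minimal fragment. At most two other minimal fragments meet $N(A)$, and each has only two neighbors. So at most four vertices of $A$ are removed. The remaining sets form the required family.
\end{proof}

If $H$ is not inseparable, Lemma~\ref{lem:linked} need not apply to these hubs. The next lemma takes its place.

\begin{lemma}\label{lem:onehub}
Let $\cA$ be the family from Lemma~\ref{lem:ends}, let $p\geq1$ and $d\geq7p+7$, and suppose that $\hG$ has no good cycle. Let $C$ be a cycle of $\hG$ that uses a hub $A$ and no other hub. Then all but at most $8p$ vertices of $V(C)\setminus A$ lie on a (possibly empty) subpath of $C$ that contains at most six vertices of $H$.
\end{lemma}
\begin{proof}
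Let $U$ be the union of the hubs. We first prove that
\begin{equation}\label{eq:sparse}
H-U\text{ has no nonempty subgraph of minimum degree at least }3p+1.
\end{equation}
Suppose that $J$ is such a subgraph. A \emph{pocket} is a component of $\hG-Y$, for some $Y$ with $|Y|\leq2$, that meets $J$ and is disjoint from some hub.

Let $Z$ be a cycle with edges $e,e'$ in two different hubs, and let $J'$ be a nonempty subgraph of $J-V(Z)$ of minimum degree at least $2p$. We claim that some pocket meets $J'$ and avoids $Z$. The graph $J'$ has a cycle $C'$ with $|C'|\geq2p+1$. If there were three disjoint $C'$--$Z$ paths, two of them would end on the same component of $Z-\{e,e'\}$. Rerouting this component through the longer arc of $C'$ would give a good cycle. So some set $Y$ of at most two vertices meets all $C'$--$Z$ paths. The component of $\hG-Y$ containing a vertex of $C'$ avoids $Z$. Some end of $e$ or $e'$ lies outside $Y$, and its hub is a clique, so the component avoids this hub too. This proves the claim.

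A cycle using two hubs exists, and every such cycle has fewer than $p$ outer vertices. The claim with $J'=J-V(Z)$ therefore shows that pockets exist. Let $D$ be an inclusion-minimal pocket, cut off by $Y$ and disjoint from a hub $A_1$. By Lemmas~\ref{lem:minor} and~\ref{lem:ends}, $D$ contains a hub $A_2$. Let $Z$ be a cycle through an edge inside $A_1\setminus Y$ and an edge inside $A_2$. Then $Y\subseteq V(Z)$. The vertices of $J$ in $D$ and outside $Z$ induce a nonempty subgraph of $J$ of minimum degree at least $(3p+1)-2-(p-1)=2p$. By the claim, some pocket $D'$ meets $D$ and avoids $Z$. It avoids $Y$, so $D'\subseteq D$. It also avoids a vertex of $A_2$, so $D'\neq D$. This contradiction proves~\eqref{eq:sparse}.

\smallskip
If $C$ has at most $4p$ outer vertices, then $|V(C)\setminus A|\leq8p$ by~\eqref{eq:touch}. Otherwise, delete from $C$ an edge $st$ inside $A$ to obtain an $(s,t)$-path $P$. Let $P_1$ and $P_2$ be its shortest prefix and its shortest suffix with $p$ outer vertices, and let $M$ be the remaining subpath. Each $P_i$ has at most $2p$ vertices outside $A$, and $M$ has more than $2p$ outer vertices. It suffices to show that $M$ has at most six vertices of $H$.

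Let $A'\neq A$ be a hub. Every $A'$-detour of $C$ has one end in $P_1$ and the other in $P_2$. Indeed, otherwise substituting it for the subpath of $P$ between its ends would keep $st$ and one of $P_1,P_2$, giving a good cycle. By the augmenting form of Menger's theorem, no $A'$--$C$ path ends in $M$. Let $M^+$ consist of the vertices of $M$ and of all components of $\hG-V(C)$ adjacent to $M$. It follows that $M^+$ meets no hub other than $A$.

Next, $M$ avoids $A$. Suppose that $z\in V(M)\cap A$, and take an $A'$-detour with ends $u\in V(P_1)$ and $v\in V(P_2)$. Follow $P$ from $s$ to $u$, the detour to $v$, then $P$ backwards to $z$, and finally the edge $zs$. This cycle uses $A$ and $A'$ and contains the part of $M$ after $z$. A symmetric cycle contains the part of $M$ before $z$. One of the two is good, a contradiction.

Finally, let $S=(M^+\cap V(H))\setminus(A\cup N_H(A))$. This set avoids $U$. All its $H$-neighbors lie in $N_H(A)$ or in $V(P_1\cup P_2)\setminus A$. So every vertex of $H[S]$ has degree at least $d-4p-6\geq3p+1$, and $S=\emptyset$ by~\eqref{eq:sparse}. Hence all vertices of $H$ on $M$ belong to $N_H(A)$, which has size at most six.
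\end{proof}

\section{Assembling the algorithm: final proofs}\label{sec:final}

\paragraph{Proof of Theorem~\ref{thm:general}.}
Let $d=\delta(H)$ and $\tau=\lambda(H)+k\leq2d+k$. Let $\kappa$ be $k$, $k+b$ or $k/\varepsilon$ in parts (i), (ii) and (iii), respectively. If $d<c_0\kappa$, one query of size $\tau=\Oh(\kappa)$ suffices. In part (iii), all queries are answered by Proposition~\ref{prop:alg}. So assume that $d\geq c_0\kappa$. Replace $H$ by $G[V(H)]$, keeping $d$ and $\tau$ unchanged, and construct $H^*$.

The hubs in Lemmas~\ref{lem:three}(d) and~\ref{lem:ends} are $\lfloor d/2\rfloor$-flexible by Proposition~\ref{prop:posa}. For a family of at least two of them we have $a\geq d-\Oh(k)$, $\Delta=\Oh(k)$ and $p=\tau-2a\leq\Oh(k)$. As noted before Lemma~\ref{lem:flex}, the answer is yes if $p\leq0$. Otherwise, as $c_0$ is large, the numerical and flexibility conditions of Lemma~\ref{lem:flex} hold for each choice $K=\Oh(\kappa)$ made below.

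\smallskip\noindent\textbf{Case 1: $H^*$ is $3$-connected.}
Then $H$ is inseparable by Lemma~\ref{lem:minor}. Apply Lemma~\ref{lem:three}. In outcome (a), the answer is yes. In outcome (b), use Lemma~\ref{lem:bip} with $p=\tau-2m\leq\Oh(k)$. In outcome (c), take $\cA=\{V(H)\}$ and $p=\tau-|V(H)|\leq k$. The answer is yes if $p\leq0$, and otherwise Lemmas~\ref{lem:linked} and~\ref{lem:flex}(A) apply. In outcome (d), inseparability and Menger's theorem give three disjoint paths between the two hubs, so the same two lemmas apply. All queries have size $\Oh(k)$, which settles all three parts in this case.

\smallskip\noindent\textbf{Case 2: $H^*$ is not $3$-connected.}
By Lemma~\ref{lem:ends}, $\tau=2d+k$, and we may assume that we have the family $\cA$. Its hubs have at least $d-5$ vertices, so $p\leq k+10$.

For part (i), keep any two hubs and argue as in outcome (d) above.

For part (ii), we verify the assumption of Lemma~\ref{lem:flex}(A) with $K=16p+14b+14$. Suppose that $\hG$ has a cycle with at least $K$ outer vertices but no good cycle. A detour gives a cycle that uses a hub and has at least $8p+7b+7$ outer vertices. This cycle is not good, so it uses no other hub. By Lemma~\ref{lem:onehub}, it has a subpath with at least $7b+7$ vertices, at most six of which lie in $H$. This subpath contains $b+1$ consecutive vertices outside $H$, contrary to the choice of $b$.

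For part (iii), we verify the assumption of Lemma~\ref{lem:flex}(B). Suppose that there is no good cycle. By Lemma~\ref{lem:onehub}, a cycle that uses exactly one hub $A$ has at most
\begin{equation}\label{eq:short}
8p+6+(1-\varepsilon)d<d-1
\end{equation}
vertices outside $A$. Let $C$ be a cycle of $G$ with $|C|\geq2d+k$. Hubs have at most $d+k$ vertices, so $C$ cannot use exactly one hub. Suppose that it uses none. Fix a hub $A$ and let $i=|V(C)\cap A|\leq|C|/2$. If $i\leq1$, substitute an $A$-detour for the shorter arc between its ends. If $i\geq2$, replace a shortest arc between consecutive vertices of $A$ by an edge; this keeps at least $(1-1/i)(|C|-i)$ vertices outside $A$. In both cases the retained arc has at least $|C|/2-1\geq d-1$ vertices outside $A$. By~\eqref{eq:touch}, at least $p$ of them are outer. The new cycle uses $A$ and is not good, so it uses no other hub. This contradicts~\eqref{eq:short}. Hence $C$ uses at least two hubs, as required. \qed

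\medskip
It remains to compute the core bound and to compare it with $\mad(G)$. The comparison follows Mader's argument for finding highly connected subgraphs~\cite{Mader}.

\begin{lemma}\label{lem:cb}
Given a $2$-connected graph $G$, one can find an inseparable subgraph $H$ with $\lambda(H)=\cb(G)$ in polynomial time. If $\mad(G)\geq6$, then $\cb(G)>\mad(G)-2$.
\end{lemma}
\begin{proof}
Among subgraphs with at most two vertices, a single edge is optimal. Call two vertices \emph{tied} if no set of at most two other vertices separates them; every vertex is tied to itself. For each triple of distinct pairwise tied vertices, let $W$ be the set of vertices tied to all three. Any set of two vertices misses a member of the triple, so $G[W]$ is inseparable. Every inseparable subgraph containing the triple lies in $G[W]$. For each $d$, compute the largest subgraph of $G[W]$ with minimum degree at least $d$ by repeatedly deleting vertices of smaller degree. Either a single edge or one of these subgraphs attains $\cb(G)$.

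Let $\mu=\mad(G)\geq6$. Choose a subgraph $H$ with the smallest number $h\geq3$ of vertices such that $|E(H)|>\frac{\mu}{2}(h-2)$. A densest subgraph satisfies this inequality, so $H$ exists, and $h\geq4$ because $\mu\geq6$. Minimality gives $\delta(H)>\mu/2$. If $H$ were not $3$-connected, it would be the union of two smaller subgraphs with $h_1,h_2\geq3$ vertices, where $h_1+h_2=h+2$. It would then have at most $\frac{\mu}{2}(h_1+h_2-4)=\frac{\mu}{2}(h-2)$ edges. So $H$ is $3$-connected, and hence inseparable. Finally, $\mu<h(h-1)/(h-2)\leq h+2$. Thus $\lambda(H)>\mu-2$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Apply Theorem~\ref{thm:general}(i) to the subgraph from Lemma~\ref{lem:cb}. Proposition~\ref{prop:alg} gives the running time. \qed

\paragraph{Proof of Corollary~\ref{cor:subexp}.}
For $g=\cb(G)$ this is Theorem~\ref{thm:main}. For Dirac's bound, use Theorem~\ref{thm:general}(ii) with $H=G$ and $b=0$. Now let $g\in\{\dg(G),\mad(G)\}$, so that $g\leq\mad(G)$. If $\mad(G)<6$, we query $G$. Otherwise $\lceil g+k\rceil\leq\cb(G)+k+2$ by Lemma~\ref{lem:cb}. The answer is yes if $\lceil g+k\rceil\leq\cb(G)$, and Theorem~\ref{thm:main} applies if not. For the randomized bound, answer the polynomially many queries by the algorithm of~\cite{Subexp}, repeating each $\Oh(\log n)$ times to make the total error probability small. \qed

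\paragraph{Proof of Corollary~\ref{cor:path}.}
We may assume that $G$ has at least two vertices. Add a vertex $z$ adjacent to all vertices of $G$, and let $G^+$ and $H^+$ be the resulting extensions of $G$ and $H$. Then $G^+$ is $2$-connected, and $c(G^+)$ exceeds the number of vertices of a longest path of $G$ by one. Every separator of $G^+$ contains $z$, and $H$ lies in a block of $G$, so $H^+$ is inseparable. Moreover, $\lambda(H^+)=\min\{2\delta(H)+1,|V(H)|\}+1$ and $\dg(G^+)=\dg(G)+1$. Apply Theorem~\ref{thm:general}(i) and the first assertion of Corollary~\ref{cor:subexp}. \qed

\section{Hardness for arbitrary subgraphs}\label{sec:hard}
A lower bound in terms of the number of vertices outside $H$ was already given in~\cite{DiracAlg}. The following simple reduction records the form that matches our theorems.

\begin{proposition}\label{prop:hard}
Given a $2$-connected graph $G$ and a subgraph $H$, it is NP-complete to decide whether $c(G)\geq\lambda(H)+1$. This holds even if $H$ maximizes $\lambda$ over all subgraphs of $G$ and $|V(G)\setminus V(H)|=\delta(H)$.
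\end{proposition}
\begin{proof}
Membership in NP is clear. Let $F$ be an instance of \textsc{Hamiltonian Path}~\cite{GJ} with $d\geq2$ vertices. Let $H$ consist of two copies of $K_{d+1}$ that share exactly two vertices $x$ and $y$. Obtain $G$ from the disjoint union of $H$ and $F$ by joining $x$ and $y$ to all vertices of $F$. Then $G$ is $2$-connected, $\delta(H)=d$ and $\lambda(H)=2d$. A subgraph of minimum degree greater than $d$ lies within $V(F)\cup\{x,y\}$, so it has at most $d+2\leq2d$ vertices. Hence $H$ maximizes $\lambda$.

A cycle with more than $2d$ vertices consists of two $(x,y)$-paths. The interior of each lies in $F$ or in one of the two components of $H-\{x,y\}$, which have $d-1$ vertices each. So such a cycle exists if and only if $F$ has a path with $d$ vertices.
\end{proof}

\section{Conclusion}\label{sec:concl}
We have shown that exceeding the core bound by $k$ is no harder than finding a cycle of length $\Oh(k)$ or more. We leave two questions open.

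First, is the problem in Theorem~\ref{thm:general}(iii) solvable with queries of size $\Oh(k/\varepsilon)$? By our proof, it would suffice to decide with queries of size $\Oh(\ell)$ whether a graph has a cycle with at least $\ell$ vertices through two given vertices.

Second, can $2\delta(H)$ be replaced in Theorem~\ref{thm:general} by Ore's quantity $\sigma_2(H)$? Here $\sigma_i$ is the minimum degree sum of $i$ pairwise nonadjacent vertices. For $H=G$ the answer is yes. We may assume that $n\geq\sigma_2(G)+k$. Hu and Liu~\cite[Theorem~1.8]{HL} proved that a non-Hamiltonian $2$-connected graph satisfies $c(G)\geq\sigma_3(G)-\delta(G)$, and $\sigma_3(G)\geq\frac32\sigma_2(G)$. So $c(G)\geq\sigma_2(G)+k$ if $\delta(G)\leq\sigma_2(G)/2-k$. Otherwise $\sigma_2(G)+k<2\delta(G)+3k$, and Theorem~\ref{thm:general}(ii) applies. We have not settled the case of proper subgraphs.

\end{document}
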